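# A Myhill–Nerode theorem for deterministic timed automata with any number of clocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach to every timed language a parameter-free equivalence. It has finite index exactly when the language is accepted by a deterministic timed automaton (DTA). Its quotient is a canonical DTA that simultaneously has the fewest clocks and the smallest maximal constant among all DTAs, and the fewest states among all strict acceptors. We compute this automaton from any strict acceptor in polynomial time. We learn it from ordinary membership and equivalence queries in time $2^{O(k)}\cdot\mathrm{poly}$, where $k$ is its number of clocks. Under a standard cryptographic assumption, the dependence on $k$ cannot be made polynomial.

## 1. Previous results and what is new

Doveri, Ganty and Srivathsan [8] proved that $L$ is accepted by a timed automaton with integer resets (IRTA) iff, for some $K$, an equivalence $\approx^{L,K}$ is $K$-monotonic and has finite index. They obtain a minimal "$K$-acceptor", and learn it when $K$ is given. In 2026 they extended the characterization, the canonical form and the learning method to all **one-clock** DTAs [9]. Their canonical acceptor has the least possible constant.

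For several clocks, the closest results are the following.

- Bojańczyk and Lasota [6] characterize DTA languages by orbit-finiteness of the Nerode quotient together with invariance and forgetfulness conditions. Their minimal machines are timed register automata, a more expressive model.
- Waga [15] characterizes DTA languages by a congruence on symbolic words. As noted in [9], this gives neither a coarsest-equivalence theorem nor a canonical DTA.
- Clemente, Lasota and Piórkowski [7] use least supports of residuals to decide whether a one-clock nondeterministic automaton has an equivalent DTA with a given number of clocks.
- Guha, Narayan and Arun-Kumar [10] minimize the number of clocks up to timed bisimilarity in doubly exponential time.

Without reset information or symbolic queries, the learners of [2, 16] (one clock) and [15] (several clocks) have exponential worst-case bounds.

Theorem 1 below extends the canonical-form theorems of [8, 9] from one clock to all DTAs. It also determines exactly which pairs (number of clocks, maximal constant) suffice for a language. Theorems 2–4 concern computing and learning the canonical form. I know of no earlier polynomial-time learner using only ordinary queries, even for all one-clock DTAs.

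Timed automorphisms and supports come from [6, 7], and the idea of memorable values comes from [5]. Strict acceptors generalize the acceptors of [8].

## 2. Definitions and statements

### Words and types

Timestamps are absolute. A timed word over a finite alphabet $\Sigma$ is a sequence $(a_1,t_1)\cdots(a_l,t_l)$ with $t_1\le\dots\le t_l$. Let $W_T$ be the set of words all of whose timestamps are at least $T$. A timed language is a set $L\subseteq W_0$.

The *dates* of $w\in W_0$ are $0,t_1,\dots,t_l$, and $\operatorname{end}(w)$ is the last of them. The *phase* of a real $t$ is $[t]=t\bmod 1$, a point on the circle $\mathbb R/\mathbb Z$.

An *automorphism* is an increasing bijection $\pi$ of $\mathbb R$ with $\pi(t+1)=\pi(t)+1$. The *type* of a tuple $(x_i)$ is the matrix $(\lfloor x_i-x_j\rfloor)_{i,j}$. Two tuples have the same type iff an automorphism maps one to the other. Indeed, equal types make $x_i+c\mapsto y_i+c$ $(c\in\mathbb Z)$ well defined and increasing, and we interpolate linearly.

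Finite sets are read as increasing tuples. Words $z,z'$ have the *same type over $S$* if they have the same letters and the tuples $(S,z)$ and $(S,z')$ have the same type. The *$K$-regions* are $\{0\},(0,1),\{1\},\dots,\{K\},(K,\infty)$.

### Automata

Each state of a DTA has a finite set of clocks, and the clocks of the initial state start at zero. Guards are Boolean combinations of tests $x<c$ and $x=c$ with $c\in\mathbb N$. On a transition, each clock of the target is either reset or *carried* from a clock of the source, distinct clocks from distinct clocks. Guards with the same source and letter are disjoint, and every word has a run. The *number of clocks* is the maximum over the states.

Complete deterministic Alur–Dill automata [1] are a special case. Conversely, a DTA with $k$ clocks becomes an Alur–Dill automaton with $k$ clocks and the same constants: record in the state which physical clock holds each clock, and use a free physical clock for each reset. This multiplies the number of states by at most $k!$.

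The *origin* $r(x)$ of a clock is the current time minus its value. A configuration $(q,T,r)$ consists of a state, the current time and the origins. A DTA is a **strict acceptor** if:

- **(S1)** all words $w$ reaching the same state give the same type of $(\operatorname{end}(w),r)$;
- **(S2)** after each word, every origin is the latest date of its phase. Equivalently, no clock with a positive integer value is ever carried.

The $K$-acceptors of [8] are strict acceptors once the useless clock is deleted from the states with region $x>K$.

### The equivalence

Let $z[s,\delta]$ be the word obtained from $z$ by adding $\delta$ to all timestamps of phase $s$. For $F\subseteq W_T$, a phase $s$ is **critical** if there is $z\in W_T$ such that, for arbitrarily small $\delta\ne0$, the word $z[s,\delta]$ lies in $W_T$ and exactly one of $z$ and $z[s,\delta]$ lies in $F$. Write $\operatorname{Crit}(T,F)$ for the set of critical phases. Automorphisms induce homeomorphisms of the circle, so
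$$\operatorname{Crit}(\pi T,\pi F)=\pi\operatorname{Crit}(T,F).$$

A *history* is a pair $h=(w,T)$ with $w\in W_0$ and $T\ge\operatorname{end}(w)$. We identify $w$ with $(w,\operatorname{end}(w))$. Given $L$, put
$$F(h)=\{z\in W_T: wz\in L\},\qquad \operatorname{Crit}(h)=\operatorname{Crit}(T,F(h)).$$

A date of $w$ is **memorable** at $h$ if its phase is critical and it is the latest date of that phase. Let $M(h)$ be the set of memorable dates. Call $h$ *grounded* if every critical phase is the phase of a date of $w$.

For grounded $h=(w,T)$ and $h'=(w',T')$, put $h\approx h'$ if some automorphism $\pi$, called a *witness*, satisfies
$$\pi T=T',\qquad \pi M(h)=M(h'),\qquad \pi F(h)=F(h').$$
An ungrounded history is equivalent only to itself.

When $\approx$ has finite index, define:

- $n(L)$, the number of classes containing a word;
- $k(L)=\max_h|M(h)|$;
- $K(L)$, the least natural number bounding $T-m$ for all $h=(w,T)$ and $m\in M(h)$.

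These are finite because witnesses preserve types.

### Results

**Theorem 1.** An arbitrary timed language $L$ is accepted by a DTA iff $\approx$ has finite index. In that case:

1. $L$ has a strict acceptor $\mathcal A_L$ whose states are the classes of words. It has $k(L)$ clocks and constants at most $K(L)$. Its origins after reading $w$ are exactly $M(w)$.
2. $L$ has a DTA with at most $k$ clocks and constants at most $K$ iff $k\ge k(L)$ and $K\ge K(L)$. The same holds for deterministic Alur–Dill automata.
3. In every strict acceptor for $L$, whatever its clocks and constants, words reaching the same state are equivalent. Hence $\mathcal A_L$ has the fewest states among strict acceptors.
4. If $L$ has a DTA with state set $Q$, $k$ clocks and constants at most $K$, then $n(L)\le |Q|\,(1+(k+1)(K+1)^2)^k$.

As in [8], state minimality is claimed among acceptors. Minimality of clocks and constants holds among all DTAs.

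**Theorem 2.** From a strict acceptor with constants in unary, $\mathcal A_L$ can be computed in polynomial time, with no restriction on the number of clocks. From an arbitrary DTA it can be computed in singly exponential time.

We use Angluin's learning model [3]. A membership query is a word with rational timestamps and returns one bit. An equivalence query is a DTA and returns "yes" or an arbitrary rational counterexample. Let $\mu$ be the largest bit size of a counterexample received so far.

**Theorem 3.** There is a learner that knows only $\Sigma$ and outputs $\mathcal A_L$ for every DTA language $L$, in time
$$2^{O(k(L))}\operatorname{poly}(n(L),K(L),|\Sigma|,\mu).$$

By Theorem 1(4), for each fixed number of clocks this is polynomial in $\mu$ and in the size of any target DTA with unary constants.

**Theorem 4.** If there are pseudorandom functions in $\mathsf{TC}^0$, no learner finds a DTA for every DTA language $L$ in time $\operatorname{poly}(n(L),k(L),K(L),\mu)$. This holds even for $K(L)\le1$ and $|\Sigma|=3$.

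## 3. Critical phases

A finite set $S\subset\mathbb R$ *supports* $F\subseteq W_T$ if words of $W_T$ with the same type over $S$ agree on membership in $F$.

**Lemma 5.** For any $F\subseteq W_T$, the set $S$ supports $F$ iff $\operatorname{Crit}(T,F)\subseteq[S]$.

*Proof.* If $s\notin[S]$, then $z$ and $z[s,\delta]$ have the same type over $S$ for small $\delta$. This proves the forward direction.

Conversely, let $z,z'\in W_T$ have the same type over $S$. Group the positions of $z$ by phase. The groups with phase in $[S]$ have the same timestamps in $z$ and $z'$. Call the other groups $J_1,\dots,J_d$. For $y\in\mathbb R^d$, let $z(y)$ be $z$ with $y_j$ added to the timestamps in $J_j$. Then $z'=z(y^*)$ for some $y^*$.

The set $U$ of those $y$ for which $z(y)$ has the type of $z$ over $S$ is defined by finitely many strict linear inequalities. So it is open and convex. On $U$, the condition $z(y)\in W_T$ concerns only the first timestamp, so it is a lower bound on at most one coordinate.

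Cut the segment from $0$ to $y^*$ into short pieces, and replace each piece by an axis-parallel staircase inside its bounding box. The resulting path stays in $U$ and respects the lower bound. Along each edge of the path one group moves, and its phase avoids $[S]$ and the phases of the other groups. That phase is never critical. So membership is locally constant along the edge, hence constant. ∎

The support need not contain the current time $T$. This is what allows an exact count of clocks.

**Lemma 6.** Let $h=(w,T)$ and $t\ge T$.

1. $\operatorname{Crit}(w,t)\subseteq\operatorname{Crit}(h)$ and $\operatorname{Crit}(w(a,t))\subseteq\operatorname{Crit}(h)\cup\{[t]\}$. Consequently $M(w,t)\subseteq M(h)$ and $M(w(a,t))\subseteq M(h)\cup\{t\}$.
2. If $\pi$ witnesses $h\approx(w',T')$, it also witnesses $(w,t)\approx(w',\pi t)$ and $w(a,t)\approx w'(a,\pi t)$.
3. If $\approx$ has finite index, every history is grounded.

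*Proof.* (1) A word showing that $s$ is critical at $(w,t)$ also shows it at $h$. If $z$ shows that $s\ne[t]$ is critical at $w(a,t)$, then $(a,t)z$ shows it at $h$.

(2) The new histories are grounded by (1). Their futures are $F(h)\cap W_t$ and $\{z:(a,t)z\in F(h)\}$, so $\pi$ matches futures and hence critical phases. The new memorable dates are the latest elements of each critical phase in $M(h)$, respectively $M(h)\cup\{t\}$. So $\pi$ matches these too.

(3) Suppose some history is ungrounded. By (1), the empty word has a critical phase $s\ne[0]$, shown by some word $z$. Let $t$ be the first timestamp of $z$ of phase $s$, and let $w$ be the prefix preceding it. No date of $w$ has phase $s$, so $\operatorname{end}(w)<t$. The rest of $z$ shows that $s$ is critical at $(w,T)$ for every $T\in[\operatorname{end}(w),t)$. This gives infinitely many singleton classes. ∎

**Lemma 7.** Let a DTA for $L$ with constants at most $K$ be in configuration $(q,T,r)$ at history $h$. Every $s\in\operatorname{Crit}(h)$ equals $[r(x)]$ for some clock $x$ with $T-r(x)\le K$.

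*Proof.* Suppose $s$ is not of this form. Compare the runs on $z\in W_T$ and $z[s,\delta]\in W_T$. Each tested value is $t-o$, where $t$ is a timestamp of $z$, and $o$ is an earlier timestamp of $z$ or an origin $r(x)$.

If $o=r(x)$ has phase $s$, the value exceeds $K$ in both runs. In every other case the value is either unchanged by the shift or not an integer. So for small $\delta$ all tested values keep their $K$-regions, and by induction the runs take the same transitions. Thus $s$ is not critical. ∎

In particular, $\{0\}$ supports every DTA language. Membership of a word therefore depends only on its letters and the type of its dates.

## 4. Proof of Theorem 1

### From an automaton to finite index

Take a DTA for $L$ with $k$ clocks and constants at most $K$. By Lemma 7, every history is grounded. At a history $(w,T)$, call a clock $x$ *live* if $T-r(x)\le K$, and let $\ell(x)$ be the latest date of $w$ of phase $[r(x)]$.

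The *description* of the history consists of the state, the set of live clocks, and three numbers for each live clock $x$:

- $\lfloor T-r(x)\rfloor$;
- $\lfloor T-\ell(x)\rfloor$;
- the rank of the fractional part of $T-r(x)$ in the set consisting of $0$ and the fractional parts of all live clock values.

There are at most $|Q|(1+(k+1)(K+1)^2)^k$ descriptions.

If $h$ and $h'$ have the same description, an automorphism $\pi$ matches their tuples $(T,r(x),\ell(x))_{x\text{ live}}$. The runs on $z$ from $h$ and on $\pi z$ from $h'$ take the same transitions, so $\pi F(h)=F(h')$. By Lemma 7, $M(h)$ consists of the dates $\ell(x)$ with $x$ live and $[\ell(x)]$ critical. Hence $\pi M(h)=M(h')$ and $h\approx h'$.

This proves finite index and item 4. Since $\ell(x)\ge r(x)$, it also proves $k(L)\le k$ and $K(L)\le K$.

### From finite index to an automaton

Assume finite index. All histories are grounded by Lemma 6(3).

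**Lemma 8.** Let $K\ge K(L)$. Let $u\approx u'$ be words with memorable dates $m_1<\dots<m_j$ and $m'_1<\dots<m'_j$. Let $t\ge\operatorname{end}(u)$ and $t'\ge\operatorname{end}(u')$. Suppose $t-m_i$ and $t'-m'_i$ lie in the same $K$-region for every $i$. Then $u(a,t)\approx u'(a,t')$, with a witness that sends $m_i$ to $m'_i$ whenever $t-m_i\le K$.

*Proof.* By Lemma 6(2) we may assume $u=u'$, and by symmetry $t\le t'$. Let $N=\{m_i:t-m_i\le K\}$. Using $t'$ gives the same set. By Lemma 6(1) and the definition of $K(L)$, it contains $M(u,t)$ and $M(u,t')$.

The tuples $(N,t)$ and $(N,t')$ have the same type. Choose $\pi$ fixing $N$ pointwise with $\pi t=t'$. By Lemma 5, $N$ supports $F(u,t)$. For $z\in W_t$ we have $\pi z\in W_{t'}\subseteq W_t$, so $uz\in L$ iff $u\,\pi z\in L$. Thus $\pi F(u,t)=F(u,t')$.

It follows that $\pi$ matches the critical phases. These lie in $[N]$, which $\pi$ fixes, so $M(u,t)=M(u,t')$. Hence $\pi$ witnesses $(u,t)\approx(u,t')$. Apply Lemma 6(2). ∎

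Define $\mathcal A_L$ as follows, with $K=K(L)$. Its states are the classes of words. The initial state is the class of the empty word, and a class is accepting if its words belong to $L$. The class of $u$ has clocks $x_1,\dots,x_j$, where $M(u)=\{m_1<\dots<m_j\}$.

For each letter $a$ and each $t\ge\operatorname{end}(u)$, add a transition to the class of $u(a,t)$. Its guard says that each $x_i$ lies in the $K$-region of $t-m_i$. If $t\in M(u(a,t))$, the corresponding clock is reset. Every other element of $M(u(a,t))$ is some $m_i$, and its clock is carried from $x_i$.

By Lemma 8, the target and the update depend only on the source class, the letter and the guard. Distinct guards are disjoint. There are at most $j(2K+1)+1$ guards per state and letter, since each clock changes region at most $2K+1$ times as $t$ grows.

By induction, after reading $w$ the automaton is in the class of $w$ with origins $M(w)$. So it accepts $L$ and satisfies (S1) and (S2). This proves the characterization and items 1 and 2.

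### Coarseness

Let $u,u'$ reach the same state of a strict acceptor for $L$. By (S1), an automorphism matches the two configurations, and hence the two futures. By Lemma 7 and (S2), the memorable dates are exactly the origins with critical phase. So the automorphism matches them too, and $u\approx u'$. This proves item 3. ∎

### The integer-reset case

**Corollary 9.** $L$ is an IRTA language iff $\approx$ has finite index and all memorable dates are integers.

*Proof.* In an IRTA, resets occur only under a guard containing a test $x=c$, so all origins are integers. Every IRTA has an equivalent deterministic one-clock IRTA [11]. Theorem 1 and Lemma 7 give the forward direction.

Conversely, $\mathcal A_L$ has at most one clock. A resetting transition makes the current time memorable, so it can fire only at integer times. Any guard of $\mathcal A_L$ other than an equality admits a nondegenerate interval of firing times. So every reset is guarded by an equality. ∎

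Thus the characterization in [8] can be stated without a parameter $K$ or a monotonicity hypothesis. The canonical automaton is never larger than theirs, and can be smaller. For the one-letter language of words ending at time $1$, the canonical acceptor in [8] has six states. Ours has four, for the cases $\operatorname{end}(w)=0$, $0<\operatorname{end}(w)<1$, $\operatorname{end}(w)=1$ and $\operatorname{end}(w)>1$.

## 5. Proof of Theorem 2

We adapt Moore's partition refinement so that it also discovers critical phases.

Let the strict acceptor have state set $Q$, $k$ clocks and maximal constant $K$. For a given state and letter:

> (†) All delays above $K$ fire the same transition, and this transition carries no clock.

Otherwise (S1) would fail at its target. A graph search therefore finds a configuration of each reachable state in polynomial time. From one configuration per state, it tries one next timestamp of each type with delay at most $K+1$. Below, configurations are images of these under automorphisms.

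For $c=(q,T,r)$, let $F_i(c)$ be the set of accepted continuations with at most $i$ letters. The origins support $F_i(c)$. Let $C_i(q)$ be the set of clocks whose origins have a critical phase for $F_i(c)$. Write $q\sim_i q'$ if an automorphism maps $(T,F_i(c))$ to $(T',F_i(c'))$, where $c'=(q',T',r')$. By (S1), these definitions do not depend on the chosen configurations.

We have $C_0(q)=\emptyset$, and $\sim_0$ is agreement on acceptance. As $i$ increases, $C_i$ grows and $\sim_i$ becomes finer. For any automorphism $\pi$ with $\pi T=T'$:

> (∗) $\pi F_i(c)=F_i(c')$ iff $q\sim_iq'$ and $\pi$ maps the critical phases of $F_i(c)$ onto those of $F_i(c')$.

For the nontrivial direction, let $\pi_0$ show $q\sim_i q'$. Then $\pi_0^{-1}\pi$ fixes $T$ and permutes the finitely many points of $[T,T+1)$ with critical phase. Being increasing, it fixes each of them. By Lemma 5 it preserves $F_i(c)$.

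**A subroutine.** For tuples $S,S'$ of equal type, let $\operatorname{Agree}(c,S,c',S')$ be the following statement: whenever $z\in W_T$ and $z'\in W_{T'}$ have the same letters and $(S,z),(S',z')$ have the same type,
$$z\in F_{i+1}(c)\iff z'\in F_{i+1}(c').$$
By Lemma 5, it determines level $i+1$ as follows.

- A phase $s$ is noncritical for $F_{i+1}(c)$ iff $\operatorname{Agree}(c,S,c,S)$ holds, where $S$ lists the origins whose phase is not $s$.
- Let $S$ list $T$ and the points of $(T,T+1)$ with critical phase for $F_{i+1}(c)$, and define $S'$ likewise. Then $q\sim_{i+1}q'$ iff $S,S'$ have equal length and $\operatorname{Agree}(c,S,c',S')$ holds.

To decide Agree, first compare the acceptance of $q$ and $q'$. Then consider each letter $a$ and each pair $t\ge T$, $t'\ge T'$ with $(S,t),(S',t')$ of equal type. Let $d,d'$ be the successor configurations. We need every automorphism mapping $(S,t)$ to $(S',t')$ to map $F_i(d)$ onto $F_i(d')$.

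By Lemma 5, this holds iff the critical phases of $F_i(d)$ lie in $[S]\cup\{[t]\}$ and one such automorphism works. By (∗), this can be read from $C_i$ and $\sim_i$. The outcome depends only on the types of $(T,r,S,t)$ and $(T',r',S',t')$.

Delays at most $K+1$ suffice. If $S$ is empty, (†) lets us replace any delay above $K$ by $K+1$. Otherwise, in both uses of Agree the two delays differ by less than $1$. If both exceed $K$, (†) lets us replace both by $K+1$. So only polynomially many pairs $(t,t')$ need checking.

**Termination.** Level $i+1$ is a fixed function of level $i$, so the refinement stabilizes within $|Q|(k+1)$ rounds. Call the result $(C,\sim)$. Criticality is shown by a finite word, so $C$ gives the critical phases of the full futures.

By (S2), $M(u)$ is the set of origins of the clocks in $C(q)$, where $u$ reaches $q$. By (∗) applied for all $i$, two words are equivalent iff their states are related by $\sim$ and their tuples $(\operatorname{end}(u),M(u))$ have the same type.

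We can now write down the transitions of Section 4 using $K$-regions. By Lemma 8 and Theorem 1(2), $K(L)$ is the least $K'$ for which targets and updates depend only on $K'$-regions. Merging guards accordingly gives $\mathcal A_L$.

**Arbitrary DTAs.** The descriptions of words from Section 4 form a strict acceptor, with a clock of origin $\ell(x)$ for each live $x$. Indeed, the description records the nonnegative integer $\ell(x)-r(x)$. So the $K$-regions of the values $t-\ell(x)$ determine the original transition and the next description. This acceptor can be built in exponential time, and we then apply the algorithm above. ∎

## 6. Proof of Theorem 3

Write $n,k,K$ for $n(L),k(L),K(L)$. The learner keeps only dates that it has proved memorable, together with the current time. Its forward analysis of counterexamples follows the idea of Rivest and Schapire [14]. An additional backward pass finds where a needed date was forgotten.

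### Marked words and transfer

A *marked word* is a pair $(u,N)$ with $\operatorname{end}(u)\in N\subseteq M(u)\cup\{\operatorname{end}(u)\}$. Each element of $N$ is the latest date of its phase. Two marked words $(u,N),(u',N')$ are *equivalent* if a witness of $u\approx u'$ maps $N$ onto $N'$. There are at most $P=n2^k$ classes.

The phases of the dates of $u$ cut the circle into open arcs, the *gaps* of $u$. Let $A$ be a set or tuple of dates of $u$.

- A phase is *near* $A$ if it lies in $[A]$ or in a gap with an endpoint in $[A]$.
- It is *just above* $A$ if it lies in $[A]$ or in a gap whose lower endpoint is in $[A]$.

A continuation of $u$ is near, or just above, $A$ if all its phases are.

Let $z$ be near $A$. *Attach* each of its phases outside $[A]$ to an end of its gap that lies in $[A]$. Within a gap, phases attached to the lower end must precede those attached to the upper end. When $z$ is just above $A$, we use lower ends unless stated otherwise. Each timestamp of $z$ is then $m+c+\eta$, where $m\in A$, $c\in\mathbb Z$, and $\eta\in(-1,1)$ is its signed offset from the attachment point. For phases in $[A]$, $\eta=0$.

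Let $A'$ be a tuple of dates of $u'$ with the same type as $A$, and suppose $\operatorname{end}(u)$ and $\operatorname{end}(u')$ occur at the same position of the two tuples. The *transfer* $z'$ of $z$ has the timestamps $m'+c+\varepsilon\eta$. Here $m'$ corresponds to $m$, and $\varepsilon$ is a power of $1/2$ smaller than half the length of every gap of $u'$.

**Lemma 10.** The tuples $(A,z)$ and $(A',z')$ have the same type. If a witness $\pi$ of $u\approx u'$ maps $A$ to $A'$, then $uz\in L$ iff $u'z'\in L$.

*Proof.* The transfer preserves the order of all the points involved and their integer translates. This gives the first claim.

Scaling the offsets of $z$ by a factor in $(0,1]$ preserves its type over the dates of $u$, and hence membership. For a small enough factor, continuity and monotonicity of $\pi$ show that the image of the scaled word has the type of $z'$ over the dates of $u'$. The second claim follows from $\pi F(u)=F(u')$. ∎

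### Hypotheses

The learner has a parameter $\kappa$, initially $0$. Whenever it proves $K>\kappa$, it increments $\kappa$ and restarts.

It keeps a list of marked words, called *states*, beginning with $(\epsilon,\{0\})$. States are never modified or removed before a restart. The *slots* of a state $(u,N)$ are:

- the points of $[\operatorname{end}(u),\operatorname{end}(u)+\kappa]$ with phase in $[N]$, each represented by itself;
- the open intervals $(\alpha,\beta)$ between consecutive such points, each represented by $\alpha+2^{-|u|-1}$;
- the interval $(\operatorname{end}(u)+\kappa,\infty)$, represented by $\operatorname{end}(u)+\kappa+1$.

The dates of $u$ will be multiples of $2^{-|u|}$, so every representative is just above $N$.

For each letter $a$ and representative $t$, the state has an *edge* with word $x=u(a,t)$. We also call the edge $x$. It stores a set of marks $N_x$, initially $\{t\}$, and a set of *excluded* states, initially empty. We maintain two invariants:

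- $(x,N_x)$ is a marked word, and $N_x\subseteq (N\cup\{t\})\cap[t-\kappa,t]$;
- no excluded state is equivalent to $(x,N_x)$.

The *target* of the edge is the first nonexcluded state whose marks have the type of $N_x$. If there is none, a copy of $(x,N_x)$ is appended as a new state. The edges of this new state all have the initial state as their target. The states are pairwise inequivalent, so there are at most $P$ of them.

These data define a hypothesis $H$. The state $(u,N)$ has one clock for each element of $N$, and accepts iff $u\in L$. The guard of an edge describes its slot, with constants at most $2\kappa$. The edge resets the clock for $t$ and carries those for $N_x\setminus\{t\}$.

By induction, the origins at $(u,N)$ always have the type of $N$, and the last origin is the time of entry. No carried origin has the phase of that time. So $H$ is a strict acceptor.

### Processing a counterexample

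We show that each counterexample to $H$ yields a restart, a new mark, or the exclusion of a current target.

**Preparation.** Replace each delay above $\kappa$ by $\kappa+1$, translating the rest of the word. The run of $H$ is unchanged, because its unbounded slots carry no clock. If $\kappa\ge K$, the run of $\mathcal A_L$ is also unchanged, by (†). So if membership changes, we restart. Otherwise we still have a counterexample. All later operations preserve the property that each delay is at most $\kappa$ or equal to $\kappa+1$.

**Forward pass.** We maintain a state $(u,N)$ and a continuation $z$ just above $N$ such that $H$, started at this state with origins $N$, gives the wrong answer for $uz\in L$. Initially these are the initial state and the counterexample. The empty word has only one gap, so the counterexample is just above $\{0\}$.

The word $z$ is nonempty, by the definition of accepting states. Write $z=(a,t)z_1$. Since $t$ is just above $N$, it has the same type over the dates of $u$ as the representative of its slot. After applying an automorphism fixing those dates, we may assume that $t$ is the representative. Let $x=u(a,t)$ be the edge. As a continuation of $x$, the word $z_1$ is just above $N\cup\{t\}$.

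Cut the circle at $[N_x]$. In each resulting open arc, take the phases of $z_1$ that lie beyond the first gap of $x$, lowest first. Slide each one down into that gap, stopping above the phases already there. All timestamps of a phase move together.

No two phases of the continuation meet, and none crosses $[N_x]$. So the type over $N_x$ is preserved, and with it the answer of $H$. The final word $z_2$ is just above $N_x$.

Membership in $L$ can change only when the moving phase enters or leaves the phase of a date of $x$. We make one query at each such phase and one in each gap visited.

*Case 1: membership never changes.* Transfer $z_2$ from $(x,N_x)$ to the target of the edge and query it. If the answer differs, Lemma 10 allows us to exclude the target, and we stop. Otherwise we continue at the target with the transferred word. This word is shorter and is just above the target's marks.

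*Case 2: membership changes.* We obtain a *certificate* for the edge $x$. This is a continuation $y$ of $x$, a phase $s\notin[N_x]$ of a date of $x$, and a sign, such that:

- $xy$ and $x\,y[s,\delta]$ differ in membership for all small $\delta$ of that sign;
- all phases of $y$ other than $s$ are near $N\cup\{t\}$.

In particular, $s\in\operatorname{Crit}(x)$. We then start the backward pass.

Since the continuation shortens and is never empty, the forward pass ends with an exclusion or a certificate.

**Backward pass.** Suppose we have a certificate for an edge $x=u(a,t)$ leaving $(u,N)$.

*If $s\in[N]$,* let $m\in N$ have phase $s$. Since $s\ne[t]$, the date $m$ is still the latest of its phase, so $m\in M(x)$. If $t-m>\kappa$, then $K>\kappa$ and we restart. Otherwise we add $m$ to $N_x$, clear the exclusions of this edge, and stop.

*If $s\notin[N]$,* put $\hat y=(a,t)y$. This word shows that $s\in\operatorname{Crit}(u)$. Let $m\in M(u)$ be the latest date of phase $s$. The state is not the initial one, so the forward pass entered it by some edge $x'$.

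With respect to the gaps of $u$, every phase of $\hat y$ other than $s$ is near $N$. This is because $[t]$ lies in $[N]$ or in a gap adjacent to $[N]$. Attach these phases to $N$. In $\hat y[s,\delta]$, for small $\delta$, attach the shifted phase to $m$.

For each date $m'$ of $x'$ such that $(N_{x'},m')$ has the type of $(N,m)$, transfer both words to $x'$ and query them. There are two outcomes.

- For some $m'$, the two answers differ. The transferred words differ only by a shift of the phase $[m']\notin[N_{x'}]$. Reducing that shift does not change the type over the dates of $x'$. All other phases are near $N_{x'}$. So we have a certificate for $x'$, and we continue backward.
- For every $m'$, the two answers agree. Then $(u,N)$ is not equivalent to $(x',N_{x'})$. Otherwise, a witness $\pi$ would give a date $m'=\pi m\in M(x')$ for which the answers differ, by Lemma 10. We exclude $(u,N)$ for $x'$ and stop.

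The backward pass retraces the finite forward path, so it terminates.

### Complexity

For fixed $\kappa$ there are at most $P|\Sigma|(2(k+1)\kappa+2)$ edges. Each receives at most $k$ new marks, and at most $P$ exclusions for each value of its set of marks. Since $\kappa\le K$ throughout, the number of equivalence queries is
$$O\big(4^k\,n^2\,(k+1)^2\,(K+1)^2\,|\Sigma|\big).$$

State words have length below $P$. Each counterexample is processed with a number of queries and operations polynomial in $P$, $K$ and $\mu$. Its timestamps undergo polynomially many additions, halvings and changes of representative of a type, so they can be kept of polynomial bit size.

The last hypothesis is a strict acceptor for $L$. Theorem 2 turns it into $\mathcal A_L$. ∎

## 7. Proof of Theorem 4

The assumption is the following. There are constant-depth, polynomial-size threshold circuits $C_\lambda(\mathrm{key},x)$, with $x\in\{0,1\}^\lambda$ and one output bit. For a random key, polynomial-size oracle circuits distinguish $C_\lambda(\mathrm{key},\cdot)$ from a random function with only negligible advantage. Naor and Reingold [12] construct such functions from the decisional Diffie–Hellman assumption.

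We encode the circuit in the choice of which clocks to keep. Repeating the input follows Pitt and Warmuth [13]. Neutralizing membership queries by authentication follows Angluin and Kharitonov [4].

### Increasing programs

Assume that each gate tests whether at least $\theta$ of its inputs are $1$, and that negations occur only at the inputs. The negation of a gate has a circuit of the same form, depth and size.

Consider programs on one integer register $z$, with two kinds of instruction, where $W\ge0$:

- add $W$ if a given input literal is true;
- add $W$ if $z$ is at least a given constant.

For fixed inputs, each instruction is a strictly increasing function of $z$.

**Claim.** For every gate $g$, integer interval $I=[o,o+U)$ and weight $W\ge1$, some program adds $Wg+c$ to every $z\in I$, where $c$ is independent of $z$ and of the inputs.

*Proof.* Literals are immediate. Let $g$ have inputs $g_1,\dots,g_f$ and threshold $\theta$. By induction, run programs for the $g_j$ with weight $U$, each designed for an interval containing all values possible at that point. The register now holds $z+U\sum_j g_j+c'$. This is at least $o+\theta U+c'$ exactly when $g=1$. Add $W$ in that case. Then run programs for the $\neg g_j$ with weight $U$. The contributions of the $g_j$ and the $\neg g_j$ sum to a constant. ∎

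The recursive calls use intervals of length at most $U(2f+1)+W$. At constant depth, the program length and all numbers are therefore polynomial.

Starting from $z=0$, we obtain a program with $D\ge2$ instructions, each adding between $0$ and $E$, whose result is $c+C_\lambda(\mathrm{key},x)$. Here $D,E,c$ are polynomially bounded and independent of the key. We may assume $E\ge2D$. Now fix the key.

### Tracks

Let $d=D\lambda$, and view $y\in\{0,1\}^d$ as $D$ blocks $y^1,\dots,y^D$ of length $\lambda$. Call $y$ *consistent* if all blocks equal one string $x$. We run $\lambda+1$ registers, called *tracks*, starting from $0$. Step $j$ reads the bit $y_j$.

Track $0$ executes instruction $i$ during block $i$, reading from that block the bit of $x$ it needs, if any. At the other steps it is idle.

For $p=1,\dots,\lambda$, choose independent uniform bits $b_{p,i,l}$ and put
$$\varphi_p(y)=\sum_{i=2}^{D}\sum_{l=1}^{\lambda}b_{p,i,l}\,(y^i_l-y^1_l).$$
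At step $j$, track $p$ adds $D+\gamma y_j$, where $\gamma$ is the coefficient of $y_j$ in $\varphi_p$. This increment lies in $[0,2D]$, and the final value is $dD+\varphi_p(y)$.

For consistent $y$, the final values are $c+C_\lambda(\mathrm{key},x),dD,\dots,dD$. For a fixed inconsistent $y$, any prescribed vector of final values has probability at most $2^{-\lambda}$ over $b$.

Order $P_j=\{0,\dots,\lambda\}\times\{0,\dots,jE\}$ lexicographically. Step $j$ on bit $\beta$ defines a strictly increasing map $f_{j,\beta}:P_{j-1}\to P_j$. The final values are encoded by the set
$$\operatorname{Out}(y)=f_{d,y_d}\circ\dots\circ f_{1,y_1}(P_0)\subseteq P_d.$$

### The language

Let $L_{\mathrm{key},b}$ consist of the words over $\{\#,0,1\}$ with three consecutive parts:

1. letters $\#$ at strictly increasing times $\tau_p\in(0,1)$, for $p\in P_d$;
2. bits $y_d,\dots,y_1$, all at time $1$;
3. letters $\#$ at exactly the times $1+\tau_p$, for $p\in\operatorname{Out}(y)$.

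A strict acceptor first stores the $\tau_p$ as origins. Before reading $y_j$, it has clocks indexed by $P_j$. It keeps those in the image of $f_{j,y_j}$ and reindexes them by $P_{j-1}$. Since this map is increasing, the type of the origins does not depend on the bits read. So one state per position suffices.

One further clock checks the times of the first two parts and is reset at time $1$. In the third part, the surviving clocks are tested against $1$ and dropped in turn. All failures lead to a sink with no clocks. By Theorem 1, $n(L_{\mathrm{key},b})$ and $k(L_{\mathrm{key},b})$ are polynomial in $\lambda$, and $K(L_{\mathrm{key},b})\le1$.

### The reduction

For $\beta\in\{0,1\}$, let $w_\beta(x)$ be the word with equally spaced $\tau_p$, all blocks equal to $x$, and final values $c+\beta,dD,\dots,dD$.

Suppose a polynomial-time learner exists. We may assume that it ends by submitting its output as an equivalence query. On these languages, with counterexamples of the form $w_\beta(x)$, its running time is at most a polynomial $R(\lambda)$.

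Given an oracle $G:\{0,1\}^\lambda\to\{0,1\}$, simulate the learner for $R$ steps, using $G$ in place of $C_\lambda(\mathrm{key},\cdot)$.

- On a membership query that is malformed or has inconsistent $y$, answer "no". Otherwise answer using $G(x)$.
- On an equivalence query $H$, draw $\lambda$ uniform strings $x$. For each, check that $H$ accepts $w_{G(x)}(x)$ and rejects $w_{1-G(x)}(x)$. If a check fails, return that word. If all checks pass, stop and accept $G$.

If the simulation ends in any other way, reject $G$.

Suppose $G=C_\lambda(\mathrm{key},\cdot)$. The simulation never uses $b$. So with probability at least $1-R2^{-\lambda}$ over an independently chosen $b$, all its answers are valid for $L_{\mathrm{key},b}$. In that event, unless we have already accepted, the learner submits a correct hypothesis within $R$ steps, and we accept then.

Suppose $G$ is random. Except with negligible probability, no sampled $x$ has been queried before. Each new $x$ passes its check with probability at most $1/2$. So we accept with probability at most $R2^{-\lambda}$ plus a negligible term.

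This distinguisher contradicts the assumption. ∎
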